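# General solution and geometric deformations of a three-dimensional cloud of strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve three-dimensional gravity coupled to a cloud of strings without assuming any symmetry, and we show how a second source is added exactly. The known minimally deformed black holes belong to the most degenerate branch of the solution. For a pure cloud with zero cosmological constant we give the general metric in closed form, and use it to prove that the cloud-of-strings black hole is nonlinearly unstable.

## 1 Introduction

Most of what is known exactly in General Relativity rests on symmetry. The field equations are nonlinear, and for a given kind of matter one usually has a few symmetric families rather than the general solution.

The Minimal Geometric Deformation (MGD) enlarges such families by adding a second source to a known seed [1,2]. It has been extended to axial symmetry [3] and applied to four-dimensional string fluids [4], and its geometric content has been examined in the static spherical case [5]. It was brought to three dimensions in [6] and developed in [7–9], where the metric is static and circularly symmetric.

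Three-dimensional gravity has no local degrees of freedom of its own, so more can be hoped for. Comoving dust has been solved without symmetry [10,11], and the radial gauge gives integral formulas for the metric, subject to constraints on the source [12]. Thin strings were studied in [13]. Closest in spirit to our work, Banerjee, Mukhopadhyay and Policastro [14] showed perturbatively that a single self-gravitating string corresponds to a Nambu–Goto test string, up to finitely many parameters.

A continuous distribution of strings is called a cloud [15]. The three-dimensional black hole with this source is due to Bose, Dadhich and Kar [16]. Panotopoulos and Rincón [17] applied the MGD to it, and found a static, circularly symmetric solution for a second source obeying $\theta^1_1=a\theta^0_0+b\theta^2_2$.

Here we remove the symmetry assumptions, with the following outcome.

1. We find the local form of all solutions whose second source has the normal to the strings as an eigenvector. Each solution of [17] is extended to a time- and angle-dependent family that contains arbitrary functions and obeys the same constraint.
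2. When there is no pressure transverse to the strings, we obtain every solution by quadratures from test strings in a space of constant curvature. For zero cosmological constant the result is explicit, for the pure cloud and for a traceless second source.
3. We prove that the black hole of [16], which is the seed of [17], is nonlinearly unstable.

To our knowledge these results are new. The geometric tool is classical: it is the description of an infinitesimal bending of a surface by its rotation field [18].

Section 2 sets up the equations and the deformation, Section 3 contains the solutions, and Section 4 concludes. The signature is $(-,+,+)$ and $8\pi G=1$. All fields are smooth, and the classification statements are local.

## 2 Field equations and geometric deformation without symmetry

We consider

$$G_{\mu\nu}+\Lambda g_{\mu\nu}=T_{\mu\nu}=M_{\mu\nu}+\alpha\theta_{\mu\nu},\qquad M_{\mu\nu}=-\rho\,(g_{\mu\nu}-n_\mu n_\nu),\tag{1}$$

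where the two sources are separately conserved. As in Letelier's definition [15], the world sheets of the strings foliate spacetime. They have unit normal $n$ and density $\rho\neq0$. (The rotating metric of [16] has a stress tensor of this algebraic form, but its $n$ is not hypersurface orthogonal, so it is not a cloud in this sense.)

Labelling the sheets by $\phi$, we can always write

$$ds^2=N^2d\phi^2+h_{ij}(dx^i+\beta^id\phi)(dx^j+\beta^jd\phi),\qquad N>0.\tag{2}$$

Here $h$ is the Lorentzian metric of a sheet, with connection $\nabla$ and scalar curvature $R_h$. Let $K^i{}_j$ be the extrinsic curvature. The normal part of the divergence of $M$ is $\rho\,\mathrm{tr}K$, and the tangential part is $-N^{-1}\partial_i(\rho N)$. The cloud is therefore conserved exactly when

$$\mathrm{tr}K=0,\qquad \rho=\tau/N,\tag{3}$$

with $\tau=\tau(\phi)$. We relabel the sheets so that $\tau$ is constant.

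We call the second source *aligned* if $n$ is one of its eigenvectors. The sources of [17] are aligned. For any aligned source,

$$T=N^{-1}S_{ij}(dx^i+\beta^id\phi)(dx^j+\beta^jd\phi)+pN^2d\phi^2,$$

where $p$ is the transverse pressure. We write $\hat S=S-(\mathrm{tr}S)\mathbb 1$, an operation that is its own inverse. For the cloud alone, $S=-\tau\mathbb 1$ and $\hat S=\tau\mathbb 1$.

For a function $\psi$ and a vector $w$ tangent to the sheets, define the linear operators

$$\begin{aligned}\mathcal H(\psi,w)_{ij}&=\mathcal L_wh_{ij}+2\psi K_{ij},\\ \mathcal K(\psi,w)^i{}_j&=\mathcal L_wK^i{}_j-\nabla^i\nabla_j\psi-\psi\,(K^2+\Lambda\mathbb 1)^i{}_j.\end{aligned}\tag{4}$$

The field equations are then

$$\det K-\tfrac12R_h+\Lambda=p,\tag{5}$$

$$\nabla_jK^j{}_i-\nabla_i\mathrm{tr}K=0,\tag{6}$$

$$\partial_\phi h_{ij}=\mathcal H(N,\beta)_{ij},\tag{7}$$

$$\partial_\phi K^i{}_j=\mathcal K(N,\beta)^i{}_j-\hat S^i{}_j.\tag{8}$$

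Equations (5) and (6) are the Gauss and Codazzi equations, and (7) defines $K$. Equation (8) follows from the Ricci equation

$$NR^i{}_{njn}=\big(-\partial_\phi K+\mathcal L_\beta K-\nabla\nabla N-NK^2\big)^i{}_j$$

and the three-dimensional identity $\hat G^i{}_j=R^i{}_{njn}$.

Lapse and shift are absent from (5) and (6), and they enter (7) and (8) linearly. This gives a decoupling that needs no symmetry.

**Result 1.** *Take any solution of (5)–(8) and any $(\psi,w)$ with $\mathcal H(\psi,w)=0$. Then*

$$N\to N+\alpha\psi,\qquad \beta\to\beta+\alpha w,\qquad \hat S\to\hat S+\alpha\,\mathcal K(\psi,w)\tag{9}$$

*gives an exact solution with the same $h$, $K$ and $p$, wherever $N+\alpha\psi>0$. If the seed obeys (3), the cloud with density $\tau/(N+\alpha\psi)$ is separately conserved in the new metric.*

The usual MGD changes the metric along the strings. The deformation (9) keeps the geometry of every sheet and changes how neighbouring sheets are joined.

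## 3 General exact solution in a 3D cloud of strings

### 3.1 General source

Choose null coordinates on each sheet, so that $h=-\Omega\,du\,dv$. Equation (3) gives $K_{uv}=0$, and (6) then gives

$$K_{uu}=Q(u,\phi),\qquad K_{vv}=P(v,\phi).$$

The three components of (7) are

$$\Omega\,\partial_u\beta^v=2NQ,\qquad \Omega\,\partial_v\beta^u=2NP,\tag{10}$$

$$\partial_\phi\Omega=\partial_u(\Omega\beta^u)+\partial_v(\Omega\beta^v).\tag{11}$$

Away from the boundaries of the zero sets of $P$ and $Q$ there are three cases, up to exchange of $u$ and $v$.

*Branch I: $PQ\neq0$.* By (10), the form $Q\beta^udu+P\beta^vdv$ is closed on each sheet. Hence there is a function $\Psi(u,v,\phi)$ such that

$$\beta^u=\frac{\partial_u\Psi}{Q},\qquad \beta^v=\frac{\partial_v\Psi}{P},\qquad N=\frac{\Omega\,\partial_u\partial_v\Psi}{2PQ}.\tag{12}$$

Equation (11) transports the density $\Omega$ along $\partial_\phi-\beta$ from an arbitrary positive value on one sheet.

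*Branch II: $P\equiv0$, $Q\neq0$.* Now $\beta^u$ does not depend on $v$, and a change $u\to\tilde u(u,\phi)$ removes it. By (11), $\Omega=2\partial_vx$ and $\Omega\beta^v=2\partial_\phi x$ for some function $x$. We use $x$ as a coordinate and put $H=-2\partial_ux$. The shift then vanishes, and (7) gives

$$ds^2=-H(u,x,\phi)\,du^2-2\,du\,dx+N^2d\phi^2,\qquad N=-\frac{\partial_\phi H}{2Q}.\tag{13}$$

*Branch III: $P\equiv Q\equiv0$.* In coordinates with zero shift, (7) gives

$$ds^2=h_{ij}(x)\,dx^idx^j+N(x,\phi)^2d\phi^2.\tag{14}$$

Conversely, each of these metrics satisfies (6), (7) and $\mathrm{tr}K=0$ for any choice of the free functions with $N>0$. Equations (3), (5) and (8) then give $\rho$ and $\theta$ by differentiation. The cloud is conserved by (3), and so is $\theta$ by the Bianchi identity.

**Result 2.** *Near every point of an open dense set, a solution of (1) with an aligned second source belongs to one of the branches (12)–(14). Every metric in these branches is such a solution.*

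Each branch contains one free function of three variables, namely $\Psi$, $H$ or $N$. There is thus room for one condition on $\theta$, as in the symmetric problem.

### 3.2 General linear constraint

The solutions of [17] lie in Branch III, with $\Lambda=0$, $\tau=-\xi$, $N=r$ and

$$h=-f\,dt^2+\frac{dr^2}{fy},\qquad f=2\xi r-M,\qquad y=1+\frac{\alpha c_1}{|(2a+b)\xi r-aM|^{k}},\tag{15}$$

where $k=2(a-1)/(2a+b)$. Our mixed components $T^\mu{}_\nu$ agree with those of [17]. The energy density is $-T^t{}_t$, so for $\xi>0$ the strings have negative density, in line with the violation of the null energy condition noted in [16].

Since $K=0$, Result 1 allows $N=r+\psi(t,r,\phi)$ with $w=0$ and any $\psi$. The pressure $p=\xi y'/2$ is unchanged, and (8) gives

$$\alpha N\theta^t{}_t=\nabla^r\nabla_rN-\xi,\qquad \alpha N\theta^r{}_r=\nabla^t\nabla_tN-\xi,\qquad \alpha N\theta^r{}_t=-\nabla^r\nabla_tN.$$

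Multiplied by $N$, the constraint $\theta^r{}_r=a\theta^t{}_t+b\theta^\phi{}_\phi$ is an inhomogeneous linear equation for $N$, and $N=r$ solves it. Therefore

$$ds^2=-f\,dt^2+\frac{dr^2}{fy}+(r+\psi)^2d\phi^2\tag{16}$$

is an exact solution obeying the same constraint if and only if

$$-\frac{\partial_t^2\psi}{f}+\xi y\,\partial_r\psi=a\Big[fy\,\partial_r^2\psi+\tfrac12(fy)'\,\partial_r\psi\Big]+\tfrac12b\,\xi y'\psi.\tag{17}$$

No smallness is required beyond $r+\psi>0$, and $\phi$ enters only as a parameter. For every $(a,b)$ in (15), the ansatz $\psi=c(\phi)e^{\gamma t}\psi_\gamma(r)$ reduces (17) to a linear ordinary differential equation. The function $c$ is arbitrary, and these solutions can be superposed.

For $a<0$, which includes the traceless case $a=b=-1$, equation (17) is a wave equation in the region $f,y>0$. Its initial data are two arbitrary functions of $(r,\phi)$.

For $a=0$ it has the static solution $\psi=c(\phi)y^{b/2}$. In particular, the isotropic solution of [17], with $a=0$ and $b=1$, generalizes to

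$$N=r+c(\phi)\sqrt{1+\alpha c_1\xi^2r^2}.$$

When $\partial_\phi\psi\neq0$ these deformations are not coordinate changes, because the scalar $n^\mu\partial_\mu\rho$ no longer vanishes.

### 3.3 Vanishing transverse pressure

For $p=0$ the equations can be integrated in all branches at once. Let $\mathbb M$ be Minkowski space if $\Lambda=0$, and otherwise the quadric $\langle X,X\rangle=1/\Lambda$ in $\mathbb R^{1,3}$ or $\mathbb R^{2,2}$. A timelike surface $X(x)$ in $\mathbb M$, with tangents $X_i=\partial_iX$ and unit normal $\nu$, obeys

$$\partial_i\nu=K^j{}_iX_j,\qquad \nabla_iX_j=-K_{ij}\nu-\Lambda h_{ij}X.\tag{18}$$

Its Gauss–Codazzi equations are (5) and (6) with $p=0$. By the fundamental theorem of surface theory [19], any $(h,K)$ obeying them comes locally from such a surface. Thus (5) and (6) are solved by an arbitrary family of timelike surfaces $X(x,\phi)$. The family can be taken smooth in $\phi$, since it is obtained by integrating the linear system (18).

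We identify $(\psi,w)$ with the vector field $\psi\nu+w^iX_i$ along a surface. The operators (4) are the first variations of $h$ and $K$ under this displacement. For the tangential part they are Lie derivatives. For the normal part this follows by varying (18), with $\delta\nu=-(\nabla^j\psi)X_j-\Lambda\psi X$. In particular,

$$\partial_\phi h=\mathcal H(\partial_\phi X),\qquad \partial_\phi K=\mathcal K(\partial_\phi X).$$

Define $W$ by $N\nu+\beta^iX_i=\partial_\phi X+W$. By linearity, the remaining field equations (7) and (8) become

$$\mathcal H(W)=0,\qquad \mathcal K(W)=\hat S.\tag{19}$$

All $\phi$-derivatives have disappeared, so the sheets have decoupled from one another. Equations (19) say that $W$ is an infinitesimal bending. They are also the infinitesimal form of the junction conditions studied in [14].

To solve them we fix a sheet and let $d$ act along it. If $\mathcal H(W)=0$, then for each point $x$ there is a unique Killing field $Z_x(z)=\omega(x)z+z_0(x)$ of $\mathbb M$ such that

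$$W=Z_x(X),\qquad \partial_iW=\omega X_i.\tag{20}$$

Here $\omega$ is skew, and $z_0=0$ when $\Lambda\neq0$. Indeed, (20) prescribes $\omega$ on the nondegenerate hyperplane $\nu^\perp$ of the ambient flat space. It is skew there because $\mathcal H(W)=0$ and, for $\Lambda\neq0$, because $\langle W,X\rangle=0$ identically. It therefore has a unique skew extension.

The normal varies by $\delta\nu=\omega\nu$. Differentiating (20) and varying the first equation in (18), we find

$$(\partial_iZ)(X)=0,\qquad (\partial_i\omega)X_j=(\partial_j\omega)X_i,\qquad (\partial_i\omega)\nu=\mathcal K(W)^j{}_iX_j.\tag{21}$$

The tensor $\langle(\partial_i\omega)X_j,X_l\rangle$ is symmetric in $i,j$ and skew in $j,l$, so it vanishes. Hence (21) determines $dZ$, and (19) implies

$$(dZ)(z)=\langle z-X,\nu\rangle\,\sigma-\langle z-X,\sigma\rangle\,\nu,\qquad \sigma=\hat S^j{}_iX_j\,dx^i.\tag{22}$$

Conversely, let $Z$ solve (22) and put $W=Z(X)$. The right side of (22) vanishes at $z=X$, so (20) holds and $\mathcal H(W)=0$. The last equation in (21) then gives $\mathcal K(W)=\hat S$.

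It remains to find when the form (22) is closed. Its linear part is the bivector-valued form $[\sigma,\nu]$, where $[z_1,z_2]=z_1\otimes z_2-z_2\otimes z_1$. By (18) and the symmetry of $\hat S_{ij}$,

$$d[\sigma,\nu]=\Big(\nabla_m\hat S^j{}_i\,[X_j,\nu]+\hat S^j{}_iK^l{}_m\,[X_j,X_l]\Big)\,dx^m\wedge dx^i.$$

The two terms are independent. The first vanishes exactly when $\nabla_j\hat S^j{}_i=\nabla_i\mathrm{tr}\hat S$, and the second exactly when $\mathrm{tr}\hat S\,\mathrm{tr}K=\mathrm{tr}(\hat SK)$. These conditions read

$$\nabla_jS^{ij}=0,\qquad S^{ij}K_{ij}=0.\tag{23}$$

For $\Lambda=0$ there is also the translation part, $-[\sigma,\nu]X$. Once (23) holds, its exterior derivative is proportional to $\hat S_{ij}dx^i\wedge dx^j=0$.

Equations (23) are the equations of motion of a *test* string with stress $S$ in $\mathbb M$ [20]. Integrating (22), we obtain the following.

**Result 3.** *Let $(X,S)(x,\phi)$ be any family of test strings in $\mathbb M$, and let $\zeta_\phi$ be any family of Killing fields of $\mathbb M$. On each sheet put*

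$$W(x)=\zeta_\phi(X(x))+\int_{x_0}^{x}\Big[\langle X(x)-X',\nu'\rangle\,\sigma'-\langle X(x)-X',\sigma'\rangle\,\nu'\Big],\tag{24}$$

*where primes refer to the integration point. Then*

$$ds^2=\langle E,E\rangle,\qquad E=X_i\,dx^i+(\partial_\phi X+W)\,d\phi,\tag{25}$$

*solves Einstein's equations with $T_{ij}=S_{ij}/N$ and $T_{\mu\nu}n^\nu=0$, wherever $N=\langle\nu,\partial_\phi X+W\rangle>0$. Every solution with $T_{\mu\nu}n^\nu=0$ is locally of this form.*

For the cloud, (23) is the Nambu–Goto equation $\mathrm{tr}K=0$. Since (24) is linear in $S$, the two sources superpose exactly: $W=W_M+\alpha W_\theta$.

### 3.4 Particular source #1: the pure cloud

Let $\Lambda=0$ and $\alpha=0$. In null coordinates the Nambu–Goto equation is $\partial_u\partial_vX=0$. Hence

$$X=A(u,\phi)+B(v,\phi),$$

where $A_u=\partial_uA$ and $B_v=\partial_vB$ are null and linearly independent.

Define the cross product by $\langle z_1\times z_2,z_3\rangle=\det(z_1,z_2,z_3)$, so that

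$$(z_1\times z_2)\times z_3=\langle z_2,z_3\rangle z_1-\langle z_1,z_3\rangle z_2.$$

After exchanging $u$ and $v$ if necessary, $\nu=-A_u\times B_v/\langle A_u,B_v\rangle$. Then $A_u\times\nu=A_u$ and $B_v\times\nu=-B_v$.

Write $\omega z=Y\times z$. Since $\sigma=\tau\,dX$, equation (22) becomes

$$dY=\tau\,dX\times\nu=\tau\,(dA-dB)$$

on each sheet. Thus $Y=\tau(A-B)$, the constant being absorbed by opposite translations of $A$ and $B$. By (20),

$$dW=Y\times dX=\tau\big[d(A\times B)+A\times dA-B\times dB\big].$$

From now on $d$ also acts on $\phi$.

**Result 4.** *The general local solution for a cloud of strings with $\Lambda=0$ is $ds^2=\langle E,E\rangle$, where*

$$\boxed{\,E=dA+dB+\tau\Big(A\times B+\int A\times A_u\,du-\int B\times B_v\,dv\Big)d\phi\,}\tag{26}$$

*and $A(u,\phi)$, $B(v,\phi)$ are arbitrary families of null curves with independent tangents. The integration constants are arbitrary functions of $\phi$. The density is $\rho=\tau/N$, with $N=\langle\nu,E(\partial_\phi)\rangle$.*

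Either sign of $\tau$ is allowed. The null conditions are solved by

$$A_u=(1,\cos\vartheta_1,\sin\vartheta_1),\qquad B_v=(1,\cos\vartheta_2,\sin\vartheta_2).$$

The two free functions $\vartheta_1(u,\phi)$ and $\vartheta_2(v,\phi)$ describe waves of any amplitude running in both directions along every string. The Ricci and Kretschmann scalars are $4\tau/N$ and $8\tau^2/N^2$. They diverge exactly where $N\to0$, that is, where neighbouring strings meet.

### 3.5 Particular source #2: traceless matter

Let $\Lambda=0$ and $PQ\neq0$, and let $\theta$ be traceless with $\theta_{\mu\nu}n^\nu=0$. The first equation in (23) gives

$$N\theta_{uu}=s_1(u,\phi),\qquad N\theta_{vv}=s_2(v,\phi).$$

The second gives $s_1/Q=-s_2/P$, so both sides equal a function $c(\phi)$. The source consists of two opposite streams of null radiation along the strings.

The corresponding bending is $W_\theta=c\,(A-B)$. Indeed,

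$$X+\epsilon W_\theta=(1+\epsilon c)A+(1-\epsilon c)B$$

has the same normal as $X$ and, to first order in $\epsilon$, the same metric. Its $Q$ and $P$ are multiplied by $1+\epsilon c$ and $1-\epsilon c$, as (19) requires. The general solution is therefore obtained from (26) by

$$E\to E+\alpha\,c(\phi)\,(A-B)\,d\phi,\qquad \theta_{uu}=\frac{cQ}{N},\qquad \theta_{vv}=-\frac{cP}{N}.\tag{27}$$

### 3.6 Instability of the seed black hole

Take (15) with $\alpha=0$ and $\xi,M>0$, and let $\phi$ have period $2\pi$. Put $f=\xi^2\ell^2$, $u=-\ell e^{-\xi t}$ and $v=\ell e^{\xi t}$. The black hole becomes

$$ds^2=-du\,dv+r^2d\phi^2,\qquad r=r_H-\tfrac12\xi uv,\qquad r_H=\frac{M}{2\xi}.\tag{28}$$

Its surface gravity is $\xi$. We work in $T=(u+v)/2\geq0$ and fix any $0<\ell_1<\ell_2<\ell_3$. We shall perturb the annulus $\ell_1<v<\ell_3$ of the surface $T=0$, which lies outside the horizon.

**Two exact pulses.** The vectors $e_u=\frac12(1,-1,0)$, $e_v=\frac12(1,1,0)$ and $e_\perp=(0,0,1)$ obey

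$$e_u\times e_v=\tfrac12e_\perp,\qquad e_u\times e_\perp=e_u,\qquad e_v\times e_\perp=-e_v.$$

In (26) we take $\tau=-\xi$ and

$$A=ue_u+F_1e_\perp+J_1e_v,\qquad B=ve_v+F_2e_\perp+J_2e_u,\qquad J_i'=F_i'^2.$$

A prime now means $\partial_u$ for $i=1$ and $\partial_v$ for $i=2$. The outgoing pulse $F_1(u,\phi)$ is supported in $-\ell_3<u<-\ell_2$, and the ingoing pulse $F_2(v,\phi)$ in $\ell_1<v<\ell_2$. These strips do not meet for $T\geq0$, so there $h=-du\,dv$. One finds

$$A\times A_u=(uF_1'-F_1)\,e_u+\tfrac12(uJ_1'-J_1)\,e_\perp+(F_1J_1'-J_1F_1')\,e_v.\tag{29}$$

The same formula with $u\leftrightarrow v$ and $1\to2$ gives $-B\times B_v$.

We start all $u$-integrals, including $J_1$, at $-\ell_3$, and all $v$-integrals at $\ell_2$. We add the integration constant $r_He_\perp d\phi$ to $E$. The outer region $u\leq-\ell_3$ is then exactly (28).

The other regions depend only on the moments

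$$I_i=\int F_i\,ds,\quad q_i=\int F_iF_i'^2\,ds,\quad \mathcal E_i=\int F_i'^2\,ds,\quad m_i=\int s\,F_i'^2\,ds,$$

which are functions of $\phi$. For constants $\epsilon,\delta>0$ and $C$ we require

$$\begin{gathered}\mathcal E_1=\epsilon^2,\qquad \mathcal E_2=\epsilon^2(1+\delta\cos\phi),\qquad \xi I_1=\partial_\phi\mathcal E_2,\\ I_2=q_1=q_2=0,\qquad m_2-m_1-\epsilon^2\mathcal E_2=C.\end{gathered}\tag{30}$$

To meet these conditions, pick $u_*\in(-\ell_3,-\ell_2)$, $v_*\in(\ell_1,\ell_2)$ and an odd function $\chi$ of small support with $\int\chi'^2=1$. Pick also $\chi_1$, supported in $(-\ell_3,-\ell_2)$ away from the support of $\chi(u-u_*)$, with $\int\chi_1=1$ and $\int\chi_1\chi_1'^2=0$. A multiple of $j(u-u_1)-\frac12j(8(u-u_2))$ will do, where $j\geq0$ is a narrow bump and the two terms have disjoint supports. Now set

$$F_1=\Big(\epsilon^2-I_1^2\!\int\!\chi_1'^2\Big)^{1/2}\chi(u-u_*)+I_1\,\chi_1(u),\qquad F_2=\mathcal E_2^{1/2}\,\chi(v-v_c),$$

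$$C=\epsilon^2(v_*-u_*),\qquad v_c=\epsilon^2+\frac{C+m_1}{\mathcal E_2}.$$

Since $m_2=\mathcal E_2v_c$, all of (30) holds. Also $m_1=\epsilon^2u_*+O(\epsilon^4)$, so

$$v_c=\frac{v_*}{1+\delta\cos\phi}+O(\epsilon^2).$$

For a fixed small $\delta$ and all small $\epsilon$ the supports are as required. The $F_i$ are $O(\epsilon)$ together with all their derivatives.

We now integrate (29) and its counterpart by parts through the pulses. The full outgoing pulse contributes $-2I_1e_u+(m_1-\frac12u\epsilon^2)e_\perp$ to the bracket in (26). The full ingoing pulse contributes $(\frac12v\mathcal E_2-m_2)e_\perp$.

In the inner region $v\leq\ell_1$ both contributions are present, $J_1=\epsilon^2$ and $J_2=-\mathcal E_2$. With $\tilde u=u+\mathcal E_2$ and $V=v-\epsilon^2$ we get

$$ds^2=-d\tilde u\,dV+\big(r_H+\xi C-\tfrac12\xi\tilde uV\big)^2d\phi^2.$$

This is again the black hole, with mass $M+2\xi^2C$.

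In the middle region $u\geq-\ell_2$, $v\geq\ell_2$ only the outgoing contribution is present, $J_1=\epsilon^2$ and $J_2=0$. With $U=u+2\mathcal E_2$ we get

$$ds^2=-dU\,dV+N^2d\phi^2,\qquad N=r_0(\phi)+\tfrac12\xi\,\big[U_0(\phi)-U\big]V,\tag{31}$$

where $r_0=r_H-\xi m_1$ and $U_0=2\epsilon^2(1+\delta\cos\phi)$.

The curves of constant $U$ and $\phi$ are null geodesics with affine parameter $V$. If $U<U_0(\phi)$ they are future complete and $N\to\infty$ along them, so we call such points *visible from infinity*. The pulses have left each string with its own horizon, at $U=U_0(\phi)$.

**Growth.** Let $U_-=\min U_0$ and fix $\ell>0$. For large $t$ the circles

$$U=U_--\ell e^{-\xi t},\qquad V=\ell e^{\xi t}$$

lie in the middle region and are visible from infinity. They are closed integral curves of $n$, and $\xi\ell t$ is proper time at fixed $\phi$, as for static observers in (28). On them

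$$N=r_0(\phi)+\tfrac12\xi\ell^2+\epsilon^2\delta\,\xi\ell\,(1+\cos\phi)\,e^{\xi t}.\tag{32}$$

In the black hole the Ricci scalar $-4\xi/N$ is constant on every integral curve of $n$. Here the ratio of its values at $\phi=\pi$ and $\phi=0$ grows like $\epsilon^2e^{\xi t}$.

These circles lie in the domain of dependence of $T=0$. To see this, consider

$$\mathcal D=\{T\geq0,\ u\leq0\}\cup\{0\leq T\leq\ell_2,\ u\leq\eta\},$$

with $\eta>0$ so small that $r\geq r_H/2$ on $\mathcal D$. In the coframe $(du,dv,r\,d\phi)$ our metric differs from (28) by $O(\epsilon)$, uniformly on $\mathcal D$. This is explicit in the outer and middle regions. In the outgoing strip it holds because $E(\partial_\phi)-re_\perp=O(\epsilon)(1+v)$, while $r$ is at least a constant times $1+v$. The rest of $\mathcal D$ is bounded.

Hence $T$ is a time function on $\mathcal D$. Along causal curves the $T$-derivatives of $u,v,\phi$ are bounded, and $du/dT\geq-O(\epsilon)$.

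Follow a causal curve into the past from one of the circles. In the middle region $U$ cannot increase, and $U<U_-$ implies $u<0$. While $T\geq\ell_2$, the curve can leave or re-enter that region only at $u=-\ell_2$, where $U<U_-$. So $u<0$ until $T=\ell_2$, and afterwards $u$ increases by at most $O(\epsilon)$. The curve thus stays in a compact part of $\mathcal D$ and reaches $T=0$.

**Naked singularity.** Let $r_+=\max r_0$. For $0<s\leq1$ consider the curve

$$\phi=s-2,\qquad V=V_1+\lambda s,\qquad U=U_0(\phi)+\frac{2\,[r_0(\phi)-2r_+s]}{\xi V}.$$

By (31), $N=2r_+s$ along it. Fix $\lambda>4r_+^2/(\epsilon^2\delta)$ and then take $V_1$ large. The curve lies in the middle region, and

$$\frac{dU}{ds}=-2\epsilon^2\delta\sin\phi+O(1/V_1)\geq\epsilon^2\delta.$$

Its tangent has squared norm at most $-\lambda\epsilon^2\delta+4r_+^2<0$, so the curve is future-directed and timelike, with finite length. The Ricci scalar diverges as $s\to0$. At $s=1$ we have $U<U_0(\phi)$, so the endpoint is visible from infinity.

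**Result 5.** *For any annulus outside the horizon of (28) and all small $\epsilon>0$, there is an exact pure-cloud solution with the following properties.*

- *It is regular on $T=0$, and it differs from (28) by $O(\epsilon)$, with all derivatives, on compact sets.*
- *Initially it is the black hole of mass $M$ on the outer side of the annulus, and a black hole of mass $M+O(\epsilon^2)$ on the inner side.*
- *Within the domain of dependence of $T=0$, on circles visible from infinity, its density contrast grows like $\epsilon^2e^{\xi t}$.*
- *Its continuation (31) contains a curvature singularity that is visible from infinity.*

## 4 Conclusions

We have obtained the local solutions of three-dimensional gravity with a cloud of strings and an aligned second source, assuming no symmetry. The solutions of [17] lie in the branch where the world sheets are totally geodesic, and each of them extends to the infinite-dimensional family (16).

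Without transverse pressure, the self-gravitating problem reduces exactly to test strings and quadratures, for any cosmological constant. For $\Lambda=0$ this gives the closed forms (26) and (27). For $\Lambda\neq0$ the test strings obey the known integrable equations of sinh-Gordon, cosh-Gordon or Liouville type [21]. For nonzero transverse pressure, a prescribed equation of state still leaves a differential equation for $\Psi$, $H$ or $N$.

The general solution also shows that the seed black hole is nonlinearly unstable, with a growth rate equal to its surface gravity. The stability of the deformed black holes requires a dynamical model of the second source and is not decided here.

## References

1. J. Ovalle, Phys. Rev. D **95**, 104019 (2017).
2. J. Ovalle, Phys. Lett. B **788**, 213 (2019).
3. E. Contreras, J. Ovalle, R. Casadio, Phys. Rev. D **103**, 044020 (2021).
4. M. Estrada, L. C. N. Santos, L. G. Barbosa, arXiv:2608.02819.
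5. A. Giusti, arXiv:2610.18380.
6. E. Contreras, P. Bargueño, Eur. Phys. J. C **78**, 558 (2018).
7. E. Contreras, Class. Quantum Grav. **36**, 095004 (2019).
8. E. Contreras, P. Bargueño, Class. Quantum Grav. **36**, 215009 (2019).
9. Á. Rincón, E. Contreras, F. Tello-Ortiz, P. Bargueño, G. Abellán, arXiv:2005.10991.
10. M. Kriele, Class. Quantum Grav. **14**, 153 (1997).
11. J. D. Barrow, D. J. Shaw, C. G. Tsagas, Class. Quantum Grav. **23**, 5291 (2006).
12. P. Menotti, D. Seminara, Ann. Phys. **208**, 449 (1991).
13. S. Deser, R. Jackiw, Ann. Phys. **192**, 352 (1989).
14. A. Banerjee, A. Mukhopadhyay, G. Policastro, arXiv:2404.02149.
15. P. S. Letelier, Phys. Rev. D **20**, 1294 (1979).
16. S. Bose, N. Dadhich, S. Kar, arXiv:hep-th/9911069.
17. G. Panotopoulos, Á. Rincón, Eur. Phys. J. C **78**, 851 (2018), arXiv:1810.08830.
18. M. Spivak, *A Comprehensive Introduction to Differential Geometry*, Vol. 5, Ch. 12 (Publish or Perish).
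19. L. P. Eisenhart, *Riemannian Geometry* (Princeton University Press, 1926).
20. B. Carter, Int. J. Theor. Phys. **40**, 2099 (2001).
21. A. L. Larsen, N. Sánchez, Phys. Rev. D **54**, 2801 (1996).
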